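# Classes Closed under Induced Minors and True Twins have NP-Hard or $2^{n^{o(1)}}$-Time Independent Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two vertices are *true twins* if they have the same closed neighborhood. The *loom grid* $B_k$ has a pair of vertices in each cell of a $k\times k$ array. Each column induces $K_{k,k}$, with every pair split between the two sides, and consecutive cells of a row are complete to each other. Bonnet and Chang showed that Independent Set is NP-hard on induced subgraphs of loom grids.

We prove that, up to true twins, this is the only source of hardness in induced-minor-closed classes. If a class is closed under induced minors and under adding true twins, then either it contains every loom grid, or Maximum Weight Independent Set can be solved on it in time $2^{2^{O((\log n)^{1-\epsilon})}}=2^{n^{o(1)}}$. The dichotomy follows from a grid theorem for neighbor-depth. It extends the Independent Set algorithm of Chudnovsky, Codsi, E S, and Lokshtanov for graphs excluding a wall and a biclique, and it applies to classes of linear tree-independence.

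## 1 Introduction

An *independent set* is a set of pairwise non-adjacent vertices. In Maximum Weight Independent Set (MWIS) we seek one of largest weight in a vertex-weighted graph. An *induced minor* of a graph is obtained by deleting vertices and contracting edges.

On a minor-closed class, MWIS is NP-hard if the class contains all grids and is solvable in polynomial time otherwise. Dallard, Milanič, and Štorgel [8], and independently Gartland and Lokshtanov, asked whether grids also mark the boundary for induced-minor-closed classes. The results closest to ours are the following.

- MWIS is solvable in quasi-polynomial time when a path or a cycle is excluded [10, 11], and in time $2^{\tilde O(n^{2/3})}$ when any fixed graph is excluded [14].
- Chudnovsky, Codsi, E S, and Lokshtanov [5] showed that excluding both a wall and a biclique gives sub-polynomial tree-independence, and hence running time $2^{n^{o(1)}}$. They also showed that no other induced-minor-closed class has sub-polynomial tree-independence.
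- Bonnet and Chang [2] answered the question negatively and asked for the correct dichotomy. Their hard instances are induced subgraphs of the *loom grids* $B_k$. Here $V(B_k)=[k]\times[k]\times\{0,1\}$, and the edges are all pairs
$$(a,j,0)(a',j,1)\qquad\text{and}\qquad (a,j,s)(a,j+1,s').$$
The three coordinates are the *row*, the *column* and the *side*.
- Czyżewska, Masařík, Pilipczuk, and Rzążewski [7], who named these graphs, considered whether they are essentially the only obstruction. They found a second hard family, the triangle-free loom grids, whose induced minors do not include all loom grids.

The second family does produce all loom grids once vertices may be duplicated. We call a class *twin-closed* if it is closed under adding a true twin of a vertex. Our main theorem shows that with this one extra operation there is a single obstruction.

**Theorem 1.1.** *Let $\mathcal H$ be an induced-minor-closed and twin-closed class.*

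1. *If $B_k\notin\mathcal H$ for some $k$, then there is an $\epsilon>0$ such that MWIS can be solved on $\mathcal H$ in time $2^{2^{O((\log n)^{1-\epsilon})}}$.*
2. *Otherwise Independent Set is NP-hard on $\mathcal H$, and it has no $2^{o(\sqrt n)}$-time algorithm on $\mathcal H$ unless the Exponential Time Hypothesis (ETH) fails.*

Behind the first case is a structural theorem about arbitrary graphs. Two vertex sets *touch* if they intersect or are joined by an edge. Extending a term from [5], we call $H$ a *squiggly minor* of $G$ if there are non-empty connected sets $(X_v)_{v\in V(H)}$ in $G$ such that, for $u\ne v$, the sets $X_u$ and $X_v$ touch exactly when $uv\in E(H)$. Let $\mathcal L_k$ be the class of graphs that do not have $B_k$ as a squiggly minor.

The *neighbor-depth* $\mathrm{nd}(G)$ was introduced by Bergougnoux, Korhonen, and Razgon [1]. It is $0$ for the empty graph, and the maximum over the components for a disconnected graph. For a connected graph,
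$$\mathrm{nd}(G)=\min_{v}\ \max\{\mathrm{nd}(G-v),\ 1+\mathrm{nd}(G-N[v])\}.$$

**Theorem 1.2.** *For every $k$ there is an $\epsilon>0$ such that every $n$-vertex graph in $\mathcal L_k$ has neighbor-depth at most $2^{O((\log n)^{1-\epsilon})}$.*

In the other direction, $\mathrm{nd}(B_k)\ge k$. So the neighbor-depth of each class in Theorem 1.1 is either sub-polynomial or $\Omega(\sqrt n)$.

A column of $B_k$ induces $K_{k,k}$. By [5, Lemma 3.4], every class excluding a wall and a biclique as induced minors therefore lies in some $\mathcal L_k$, whether or not it is twin-closed. Thus Theorem 1.2 recovers the MWIS algorithm of [5]. It goes beyond what tree-independence can give, since for large $k$ the class $\mathcal L_k$ contains all bicliques. Unlike [5], it does not treat Feedback Vertex Set or coloring.

**Algorithmic Consequences.** In Maximum Weight Independent Packing [4, 8] we are given a graph and a weighted family of connected vertex sets, and we seek a heaviest subfamily of pairwise non-touching sets. Induced Matching is one example.

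**Corollary 1.3.** *On $\mathcal L_k$, Maximum Weight Independent Packing with $N$ given sets can be solved in time $2^{N^{o(1)}}n^{O(1)}$.*

We also settle the dichotomy question of [2] for subdivided graphs, with $2^{n^{o(1)}}$ in place of quasi-polynomial time.

**Corollary 1.4.** *Let $H$ be obtained from a graph by subdividing every edge at least once. On $H$-induced-minor-free graphs, MWIS is solvable in time $2^{n^{o(1)}}$ if $H$ is an induced minor of a loom grid, and is NP-hard otherwise.*

**Proof Overview.** Branching on a vertex $v$ deletes either $v$ or $N[v]$. As in [10, 1], only the second outcome is charged. Suppose that breaking up a graph in $\mathcal L_k$ is expensive.

We repeatedly find a fractional separator made of neighborhoods, and delete the neighborhood of one random vertex of it. After many steps, the remaining graph contains many thin windows, similar to the barriers of [5]. By induction each window is crossed by many non-touching paths, since otherwise it could be cut cheaply.

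These paths were often at risk of deletion, and yet they survived. A union bound shows that this can only happen if they had alternative routes, which the sampled vertices destroyed. We call such a place a *switch*. A second induction, on the length of the paths, keeps the switches apart from each other. Finally, many separate switches yield a loom grid.

**Paper Organization.** Section 2 fixes notation. Section 3 turns switches into loom grids, and Section 4 constructs the fractional separators. Section 5 contains the random process and the recursion. Section 6 proves Theorem 1.2. Section 7 proves the lower bounds, Theorem 1.1 and the corollaries. Section 8 concludes.

## 2 Preliminaries and notation

Graphs are finite and simple, and logarithms have base 2. We identify vertex sets with the subgraphs they induce. We write $N[X]$ for the closed neighborhood of $X$, and $N^r_G[v]$ for the ball of radius $r$ around $v$ in $G$.

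The squiggly minor relation is transitive. Moreover, $H$ is a squiggly minor of $G$ if and only if it is an induced minor of a graph obtained from $G$ by repeatedly adding true twins. In one direction, give each set $X_v$ its own copies of the vertices. In the other, project the branch sets to $G$. So the classes in Theorem 1.1 are exactly those closed under squiggly minors, and $\mathcal L_k$ is one of them.

We use three known results.

**Proposition 2.1** ([1]). *MWIS can be solved in time $n^{O(\mathrm{nd}(G))}$.*

More precisely, [1, Lemma 30] constructs in this time a tree whose nodes branch on a vertex or split into components. The optimum for any weights is computed from the leaves up.

**Proposition 2.2** (Hickingbotham, Illingworth, Micek, and Walczak [12, Theorem 1.6]). *For every planar graph $H$ there is a constant $\kappa$ such that every $H$-induced-minor-free graph of maximum degree $\Delta$ has treewidth at most $\Delta^\kappa$.*

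**Proposition 2.3** (Bourgain [3]). *There is a constant $C_0\ge1$ such that every pseudometric $\delta$ on at most $n$ points, $n\ge 2$, admits a random non-empty set $A$ with*
$$\mathbb E\,|\delta(u,A)-\delta(v,A)|\ \ge\ \delta(u,v)/(C_0\log n)\qquad\text{for all } u,v.$$

We also use the *bramble bound* [15]: if $b$ vertices are needed to meet all members of a family of pairwise intersecting connected sets, then the treewidth is at least $b-1$.

**Lemma 2.4.** *There is an integer $\kappa=\kappa(k)$ such that every graph in $\mathcal L_k$ of maximum degree at most $\Delta$ has treewidth at most $\Delta^\kappa$.*

*Proof.* Over the interval $j-1\le x\le j$, represent $(a,j,0)$ by the curve $y=a$, and $(a,j,1)$ by the curve $y=a+k\sin(2\pi x)$. Two curves meet exactly when their vertices are adjacent in $B_k$. Place a vertex at every common point and subdivide all resulting edges. This gives a planar graph that has $B_k$ as a squiggly minor. Graphs in $\mathcal L_k$ exclude it as an induced minor, so Proposition 2.2 applies. ∎

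In Sections 3–6 we fix $k$ and a sufficiently large $n$, and write $\lambda=\log n$. Implicit constants depend only on $k$.

## 3 Graphs in $\mathcal L_k$ admit Few Switches

A *linkage* is a sequence $P_1,\dots,P_p$ of pairwise non-touching induced paths. Let $O$ be their union. A *switch* is a connected set
$$Z=(Z\cap O)\cup Y_1\cup\dots\cup Y_p\cup\{x\}$$
with the properties below. The components of $P_a\cap Z$ are called the *arcs* of $P_a$.

- **(S1)** $Z$ meets every $P_a$, and the vertex $x$ does not touch $O$.
- **(S2)** The sets $Y_a$ pairwise do not touch. There is a bijection from the arcs of $P_a$ to the components of $Y_a$ that maps each arc to a component containing its ends, called its *partner*.
- **(S3)** Every edge between $Z$ and $O\setminus Z$ is an edge of one of the paths.

By (S3), a vertex of $Z$ with a neighbor in $P_a\setminus Z$ is an end of an arc of $P_a$, and so lies in $Y_a$. Hence
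$$Y_b \text{ does not touch } Y_a\cup(P_a\setminus Z)\quad\text{for } a\ne b. \tag{1}$$

**Theorem 3.1.** *There are positive integers $p,m,C$, depending only on $k$, with the following property. Put $M=\lceil 2^{C\lambda^{m/(m+1)}}\rceil$. No graph in $\mathcal L_k$ on at most $n$ vertices has a linkage of $p$ paths with $M$ pairwise non-touching switches.*

**Proof Overview:** The paths may visit the switches repeatedly and in different orders. We first find subpaths that visit $m$ switches one after another. Each of these switches either joins the paths sparsely, which by Lemma 2.4 cannot happen often, or supplies half of a column of a loom grid.

**Lemma 3.2.** *For all $q,m$ there is a $C$ such that the following holds for $p=2^mq$. Let $P_1,\dots,P_p$ be paths on at most $n$ vertices each. Consider at least $2^{C\lambda^{m/(m+1)}}$ pairwise disjoint sets, each meeting every path. Then there are $m$ of these sets, $Z_1,\dots,Z_m$, and subpaths of $q$ of the paths, such that each subpath meets every $Z_i$ and has all its vertices in $Z_i$ before all its vertices in $Z_{i+1}$.*

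*Proof.* Let $\eta=\lambda^{-1/(m+1)}$. Choose non-empty subpaths $F_a\subseteq P_a$ maximizing $|\Sigma|/\prod_a|F_a|^\eta$, where $\Sigma$ is the family of given sets that meet every $F_a$. Then $|\Sigma|\ge2^{(C-p)\lambda^{m/(m+1)}}$. By maximality,
$$\text{every subpath } F \text{ of } F_a \text{ meets at most } (|F|/|F_a|)^\eta\,|\Sigma| \text{ members of }\Sigma. \tag{2}$$

Put $\beta_1=1$, $b_i=\lceil2(8p/\beta_i)^{1/\eta}\rceil$ and $\beta_{i+1}=\beta_i/(8b_i^p)$. Then $\log(1/\beta_{m+1})=O_{p,m}(\eta^{-m})$. So for large $C$ we have $|\Sigma|\ge2/\beta_{m+1}$, and in particular $|F_a|\ge|\Sigma|\ge b_i$ for $i\le m$.

Orient each $F_a$. For $i=1,\dots,m+1$ we construct:

- a set $A_i\subseteq[p]$ of size at least $p/2^{i-1}$;
- a family $\Sigma_i\subseteq\Sigma$ of size at least $\beta_i|\Sigma|$;
- for each $a\in A_i$, a subpath $I_{a,i}$ of $F_a$ that contains the first appearance on $F_a$ of every member of $\Sigma_i$.

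Start with $A_1=[p]$, $\Sigma_1=\Sigma$ and $I_{a,1}=F_a$.

At stage $i\le m$, cut each $F_a$ into $b_i$ blocks of at most $2|F_a|/b_i$ consecutive vertices. By (2), each block meets at most $|\Sigma_i|/(8p)$ members of $\Sigma$. The *blocks of* a set $Z'\in\Sigma_i$ are the $p$ blocks containing its first appearances.

Call an ordered pair $(Z,Z')$ of distinct members of $\Sigma_i$ *good* if $Z$ misses all blocks of $Z'$, and $Z$ first appears before $Z'$ does on $F_a$ for at least half of the $a\in A_i$. At most $|\Sigma_i|^2/8$ pairs violate the first condition. At least $\binom{|\Sigma_i|}2\ge|\Sigma_i|^2/4$ pairs satisfy the second. So some $Z_i$ is the first member of at least $|\Sigma_i|/8$ good pairs.

Among the second members of these pairs, at least $|\Sigma_i|/(8b_i^p)$ have the same blocks. They form $\Sigma_{i+1}$. Let $A_{i+1}$ consist of those $a\in A_i$ for which $Z_i$ first appears before the common block on $F_a$. Let $I_{a,i+1}$ be the intersection of that block with $I_{a,i}$. This completes the stage.

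For $a\in A_{m+1}$, truncate $F_a$ at the end of $I_{a,m+1}$. The set $Z_i$ first appears in $I_{a,i}$, before $I_{a,i+1}$. It misses $I_{a,i+1}$, which contains the rest of the truncated path. So the truncated paths are as required. ∎

*Proof of Theorem 3.1.* Put $h(z)=(6z)^\kappa+2$ and $q_1=\max\{k,h(1)\}$. Let $\ell$ be such that every 3-coloring of the edges of $K_\ell$ has a monochromatic $K_{q_1}$. Put $q=h(\ell)$ and $m=2^q(2q^2+2k)$, and take $p,C$ from Lemma 3.2.

Suppose the theorem fails. Lemma 3.2 gives switches $Z_1,\dots,Z_m$ and, after renumbering, subpaths $F_a\subseteq P_a$ for $a\in[q]$. We call $a$ a *row* and $i\in[m]$ a *column*, and define the following connected sets.

- The *track* $X^0_{a,i}$ is the minimal subpath of $P_a$ containing all arcs of $Z_i$ that meet $F_a$.
- The *track* $X^1_{a,i}$ is obtained from $X^0_{a,i}$ by replacing each of these arcs with its partner. It contains both ends of $X^0_{a,i}$.
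- For $i<m$, the *link* $E_{a,i}$ is the subpath of $P_a$ strictly between $X^0_{a,i}$ and $X^0_{a,i+1}$. It is non-empty because $Z_i$ and $Z_{i+1}$ do not touch.

Since the paths are induced and pairwise non-touching, (S3) and (1) give three properties.

- **(T1)** For fixed $\sigma$ and $i$, the tracks $X^\sigma_{a,i}$ pairwise do not touch.
- **(T2)** Links pairwise do not touch. The link $E_{a,i}$ touches exactly the four tracks of row $a$ in columns $i$ and $i+1$.
- **(T3)** The union of $Z_i$ and the tracks of column $i$ does not touch the corresponding union for any other column. If a subset of $Z_i$ touches $E_{a,j}$, then $j\in\{i-1,i\}$ and the subset meets both $X^0_{a,i}$ and $X^1_{a,i}$.

Let $A\subseteq[q]$. Call column $i$ *$(A,\sigma,z)$-light* if there are connected subsets of $Z_i$, called *pieces*, such that their union is connected and touches $X^\sigma_{a,i}$ for every $a\in A$, while each piece touches at most $z$ of these tracks.

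**Claim 3.1.1.** *If $|A|\ge h(z)$, then fewer than $|A|^2$ columns are $(A,\sigma,z)$-light.*

*Proof of the Claim.* We consider only the tracks $X^\sigma_{a,i}$ and the links with $a\in A$. Take a light column and a partition of $A$ into two non-empty parts. Choose a shortest sequence of pieces, consecutive ones touching, whose first piece touches a track of one part and whose last piece touches a track of the other. The inner pieces touch no track. So the union of the sequence is a connected set that touches at most $2z$ tracks, including one from each part. Call it a *rung*.

If the claim fails, there are $|A|$ consecutive groups of $|A|-1$ light columns. Within each group choose one rung per column, so that the rungs of the group join all rows together.

Let $\Gamma\in\mathcal L_k$ be the squiggly minor formed by the tracks, links and rungs. By (T1)–(T3) it has maximum degree at most $6z$. The rows are $|A|$ disjoint paths in $\Gamma$. Each group, together with the tracks and links in its range of columns, is a connected set meeting every row, and these $|A|$ sets are disjoint. The bramble bound, applied to the unions of a row and a group, gives treewidth at least $|A|-1>(6z)^\kappa$. This contradicts Lemma 2.4. ∎

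Call column $i$ *$A$-crossed* if there is a $\sigma_i\in\{0,1\}$ such that $X^{\sigma_i}_{a,i}$ touches $X^{1-\sigma_i}_{a',i}$ for all $a<a'$ in $A$.

**Claim 3.1.2.** *Every column is $([q],0,\ell)$-light, or else it is $(A,1,1)$-light or $A$-crossed for some $A$ of size $q_1$.*

*Proof of the Claim.* We omit the index $i$. Take as pieces of $Z$ all arcs, all partners and $\{x\}$. If each of them touches at most $\ell$ tracks $X^0_a$, then the first outcome holds.

Otherwise some piece $Y$ touches more than $\ell$ of them. An arc touches at most one and $x$ touches none, so $Y\subseteq Y_b$ for some $b$. Take $\ell$ rows $a\neq b$ such that $Y$ touches $X^0_a$. By (1), for each of them $Y$ touches an arc contained in $X^0_a$ and does not touch $X^1_a$.

Color a pair $a<a'$ of these rows with $0$ if $X^0_a$ touches $X^1_{a'}$. Otherwise color it with $1$ if $X^1_a$ touches $X^0_{a'}$, and with $2$ if not. Let $A$ be a monochromatic set of size $q_1$. For colors $0$ and $1$ the column is $A$-crossed. For color $2$, the piece $Y$ and the chosen arcs of the rows in $A$ show that it is $(A,1,1)$-light. ∎

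By the two claims and the choice of $m$, there are columns $i_1<\dots<i_{2k}$ that are $A$-crossed for the same set $A$. Shrink $A$ to $k$ rows and put $i_0=0$.

For $a\in A$, $j\in[k]$ and $s\in\{0,1\}$, form a connected set $\Omega(a,j,s)$ as follows. For each column $i$ with $i_{j'}<i\le i_{2j}$, where $j'=2j-2$, include the link $E_{a,i-1}$ (if $i>1$) and one track:
$$X^{\sigma_i+s}_{a,i}\ \text{ if } i=i_{2j-1},\qquad X^{\sigma_i+s+1}_{a,i}\ \text{ if } i=i_{2j},\qquad X^0_{a,i}\ \text{ otherwise}.$$
Superscripts are taken modulo 2.

Sets with equal $j$ and $s$ in different rows do not touch. The sets $\Omega(a,j,0)$ and $\Omega(a',j,1)$ touch in column $i_{2j-1}$ if $a<a'$, touch in column $i_{2j}$ if $a>a'$, and intersect if $a=a'$. Sets with different $j$ touch exactly when they lie in the same row and their indices $j$ are consecutive. So $B_k$ is a squiggly minor, a contradiction. ∎

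## 4 Fractional Dominated Separators

In this section we find a random vertex that is reasonably likely to touch any given path between a typical pair of terminals. We use duality and path sampling, an approach taken for related separators in [6, 14]. The sampled paths need not induce a graph of small degree, because one vertex may have many neighbors on a single path. The next lemma repairs this. Its greedy rule comes from the cup game of Dietz and Sleator [9].

**Lemma 4.1.** *Let $(P_i)$ be paths in a graph on at most $n$ vertices, such that each vertex lies in $N[P_i]$ for at most $\Delta$ indices $i$. Then there are paths $P'_i\subseteq N[P_i]$, with the same ends as $P_i$, whose union induces a graph of maximum degree at most $2\Delta(\lambda+1)$.*

*Proof.* Start with $P_i'=P_i$ and $F=\emptyset$. We maintain $P'_i\subseteq N[P_i]$ and $P'_i\setminus F\subseteq P_i$. A vertex is *live* if it lies on a current path and is not in $F$. Let $f(u)$ be the number of neighbors of $u$ in $F$.

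While there is a live vertex, choose one, $v$, maximizing $f$. Consider each $i$ such that $v\in N[P_i]$ and $P_i'$ contains at least three neighbors of $v$. Shortcut $P'_i$ through $v$ between its first and last vertices in $N[v]$. Then add $v$ to $F$. The invariants are preserved, and the union of the paths gains no vertex.

After this step, a live neighbor of $v$ lies in $P'_i\cap P_i$ for some $i$, and then $v\in N[P_i]$. Each such $P'_i$ contains at most two neighbors of $v$. So $v$ has at most $2\Delta$ live neighbors.

Consider $\sum_{u\text{ live}}(1+\frac1{2\Delta})^{f(u)}$. The step removes the largest term and multiplies at most $2\Delta$ other terms by $1+\frac1{2\Delta}$. So the sum never exceeds its initial value, which is at most $n$. Hence $f(v)\le2\Delta\lambda$ when $v$ is chosen.

In the final union, $v$ therefore has at most $2\Delta\lambda$ neighbors chosen before it and at most $2\Delta$ chosen after it. ∎

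Put $z=\lceil\lambda^{2\kappa+2}\rceil$ and $w=8z^2$.

**Lemma 4.2.** *Let $G\in\mathcal L_k$ have at most $n$ vertices, and let $S,U\subseteq V(G)$ with $S\neq\emptyset$. Suppose that all but at most $|S|^2/w$ pairs in $S^2$ are joined by a path in $G[U]$. Then there is a probability distribution $y$ on $U$ such that*
$$\sum_{(s,t)\text{ joined}}\ \min_P\ y(N[P])\ \ge\ |S|^2/w,$$
*where $P$ ranges over the $s$–$t$ paths of $G[U]$.*

*Proof.* Suppose not. By the minimax theorem, each joined pair has a random path $P_{s,t}$ in $G[U]$ such that $\sum_{(s,t)}\Pr[v\in N[P_{s,t}]]<|S|^2/w$ for every $v\in U$.

Map the vertices of the $z\times z$ grid to independent uniform elements of $S$. For each grid edge $e$ whose ends map to a joined pair, independently sample a path $P_e$ for that pair. The probability that some edge receives no path is at most $2z^2/w=1/4$.

Split the grid edges into four matchings, and put $\ell=\lceil\lambda\rceil+4$. Within one matching the paths are independent. So a fixed vertex lies in $N[P_e]$ for $\ell$ edges of a fixed matching with probability at most $(z^2/w)^\ell\le1/(16n)$. Hence there is an outcome in which every edge has a path and every vertex of $U$ lies in at most $\Delta=4\ell$ of the sets $N[P_e]$.

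Apply Lemma 4.1 in $G[U]$. The new paths induce a graph $G'\in\mathcal L_k$ of maximum degree $O(\lambda^2)$, and each vertex lies on at most $\Delta$ of them.

For each choice of a row and a column of the grid, take the union of the new paths of their edges. These sets are connected and pairwise intersect. A set meeting all of them meets all rows or all columns, so it has size at least $z/\Delta$. Thus $G'$ has treewidth $\Omega(\lambda^{2\kappa+1})$, contradicting Lemma 2.4. ∎

## 5 Driving Vertices Apart

A *goal* in a graph $G$ is a non-empty family $\mathcal P$ of vertex sets that is closed under subsets. Put $\mathrm{cost}_{\mathcal P}(U)=0$ for $U\in\mathcal P$, and otherwise
$$\mathrm{cost}_{\mathcal P}(U)=\min_{v\in U}\ \max\{\mathrm{cost}_{\mathcal P}(U\setminus\{v\}),\ 1+\mathrm{cost}_{\mathcal P}(U\setminus N[v])\}.$$

**Lemma 5.1.** *Let $\mathcal P$ be a goal and let $c=\mathrm{cost}_{\mathcal P}(U)$.*

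1. *If $c\ge1$, then there is a $U'\subseteq U$ with $U'\notin\mathcal P$ and $\mathrm{cost}_{\mathcal P}(U'\setminus N[v])\ge c-1$ for every $v\in U'$.*
2. *If $W\subseteq U$ and $\mathcal Q$ is a goal, then there is a $U'\subseteq U$ with $U'\cap W\in\mathcal Q$ and $\mathrm{cost}_{\mathcal P}(U')\ge c-\mathrm{cost}_{\mathcal Q}(W)$.*

*Proof.* For (1), take a minimal subset of $U$ of cost at least $c$. Deleting one vertex lowers its cost below $c$, so the other term in the definition must be at least $c$.

For (2), use induction on $|W|$. If $W\in\mathcal Q$, take $U'=U$. Otherwise let $v$ attain the minimum defining $\mathrm{cost}_{\mathcal Q}(W)$. Either $U\setminus\{v\}$ has $\mathcal P$-cost at least $c$, or $U\setminus N[v]$ has $\mathcal P$-cost at least $c-1$. Apply induction to this set, with $W\setminus\{v\}$ or $W\setminus N[v]$ respectively. ∎

Put $\gamma=1/(40C_0w\lambda)$. Let $S$ be a non-empty set whose vertices are pairwise at distance at most $d$. The goal $\mathcal P(S,d)$ consists of all $U$ such that at least $\gamma|S|^2$ pairs in $S^2$ are not joined by a path of length at most $d$ in $G[U]$.

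For $N\le n$, let $g(N,d)$ be the maximum of $\mathrm{cost}_{\mathcal P(S,d)}(V(G))$ over all $G\in\mathcal L_k$ with at most $N$ vertices and all such $S$. We set $g(0,d)=0$.

**Lemma 5.2.** *Let $G\in\mathcal L_k$, let $\mathcal P$ be a goal, and let $S\subseteq V(G)$. Let $W\subseteq U\subseteq V(G)$ with $|W|\le N$, and let $r,b$ be positive integers. There is a $U'\subseteq U$ such that every ball of radius $r$ in $G[U'\cap W]$ contains at most $|S|/b$ vertices of $S$, and*
$$\mathrm{cost}_{\mathcal P}(U')\ \ge\ \mathrm{cost}_{\mathcal P}(U)-b^2\gamma^{-1}g(N,2r).$$

*Proof.* Suppose some ball meets $S$ in a set $S'$ with $|S'|>|S|/b$. Apply Lemma 5.1(2) with $\mathcal Q=\mathcal P(S',2r)$ to the remaining part of $W$. The number of pairs in $S^2$ at distance at most $2r$ in that part drops by at least $\gamma|S|^2/b^2$. So this can be repeated at most $b^2/\gamma$ times. ∎

Take $p,m,M$ from Theorem 3.1, and put $\epsilon=1/(2m+2)$ and $\alpha=\lambda^{-\epsilon}$. Define, in this order,
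$$K=\lceil p/\gamma\rceil,\qquad \Lambda_1=4(\lambda+1)K^2/\gamma,\qquad J=\lceil6\gamma^{-1}(3\Lambda_1)^{1/\alpha}\rceil,\qquad \theta=(JK)^{-p-1},$$
$$R=\lceil2M(\lambda+2)/\theta\rceil,\qquad \Lambda_2=4(\lambda+1)R^5/\gamma,\qquad L=\lceil104(3\Lambda_2)^{1/\alpha}\rceil,\qquad T=RL^4.$$
Then $L\ge R\ge8/\theta\ge8J$ and $J\ge1/\gamma$. Also $\log J=O(\lambda^\epsilon\log\lambda)$, $\log R=O(\lambda^{1-2\epsilon})$ and $\log T=O(\lambda^{1-\epsilon})$.

**Theorem 5.3.** *Let $1\le N,d\le n$ and $\rho=\lceil d/L\rceil$. If $d<L$, then $g(N,d)\le T$. Otherwise*
$$g(N,d)\ \le\ T+\Lambda_1\,g\big(\lfloor N/(\gamma J)\rfloor,\,4d+2\big)+\Lambda_2\,g(N,52\rho).$$

**Proof Overview:** The term $T$ pays for the random steps. The second term pays for cutting a window that has few non-touching crossings. The third pays for keeping the random steps from returning too often to the same place. If the cost exceeds their sum, we find $M$ switches.

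*Proof.* Suppose that $G$ and $S$ violate the bound. Throughout, cost refers to $\mathcal P(S,d)$.

**The process.** Starting from $U=V(G)$, we perform $R$ *rounds* of $L^4$ *steps* each. Step $j$ consists of three operations.

1. Replace $U$ by the subset given by Lemma 5.1(1).
2. Take the distribution $y_j$ on $U$ given by Lemma 4.2. The lemma applies because $U\notin\mathcal P(S,d)$ and $\gamma\le1/w$.
3. Sample $x_j$ from $y_j$, and replace $U$ by $U\setminus N[x_j]$.

Each step lowers the cost by at most one. All choices other than the $x_j$ follow a fixed rule. Let $G_r$ be the graph $G[U]$ at the start of round $r$. Let $y^r$ be the sum of the $y_j$ of round $r$, and let $y=\sum_ry^r$.

If $d\ge L$, each round ends with a further operation. Call $v\in V(G_r)$ *hot in round $r$* if
$$y^r\big(N^{13\rho}_{G_r}[v]\big)\ge L^4/R.$$
Let $S_{r,t}$ be the set of vertices that are hot in round $r$ for the $t$-th time. For each non-empty $S_{r,t}$, apply Lemma 5.2 to this set with $W=U$, radius $26\rho$ and $b=2R^2$.

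**Claim 5.3.1.** *If $d\ge L$, then no vertex is hot in more than $\lambda+1$ rounds.*

*Proof of the Claim.* A maximal set of vertices that are hot in round $r$ and pairwise at distance more than $26\rho$ in $G_r$ has at most $R$ elements. So $R$ balls of radius $26\rho$ in $G_r$ cover $S_{r,t+1}$.

Also $S_{r,t+1}\subseteq\bigcup_{r'<r}S_{r',t}$, and each of these balls contains at most $|S_{r',t}|/(2R^2)$ vertices of $S_{r',t}$. Hence $|S_{r,t+1}|\le\frac12\max_{r'<r}|S_{r',t}|$. It follows that $|S_{r,t}|\le n/2^{t-1}$. ∎

So the operations at the ends of the rounds lower the cost by at most $\Lambda_2\,g(N,52\rho)$ in total. The process therefore runs to completion, and the final set $U^*$ has positive cost. If $d\ge L$, then moreover
$$\mathrm{cost}(U^*)>\Lambda_1\,g\big(\lfloor N/(\gamma J)\rfloor,\,4d+2\big). \tag{3}$$

**Choosing an outcome.** A *test* assigns to each step $j$ a vertex set $A_j$ that is determined before $x_j$ is sampled. The test *fails* if $\sum_jy_j(A_j)\ge L^2$ and yet $x_j\notin A_j$ for all $j$. Since $(1-\xi)e^\xi\le1$, the sequence
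$$\mathbf 1[x_i\notin A_i\text{ for all }i\le j]\cdot\exp\Big(\sum_{i\le j}y_i(A_i)\Big)$$
is a supermartingale. So a test fails with probability at most $e^{-L^2}$.

We use two kinds of tests. The *vertex test* of $v$ has $A_j=N[v]$ for all $j$.

For the second kind, a *pattern* consists of disjoint vertex sets $Q_1,\dots,Q_p$ of total size at most $4pL$, together with a partition of each $Q_a$ into non-empty classes. Fix a pattern, a round $r$, a vertex $c$ and an integer $\rho'$ with $2\rho\le\rho'<3\rho$. If $c\in V(G_r)$, put
$$D=N^{\rho'}_{G_r}[c]\qquad\text{and}\qquad D^-=N^{\rho'-1}_{G_r}[c].$$

A *realization* is a sequence of pairwise non-touching sets $Y_1,\dots,Y_p$ with $Q_a\subseteq Y_a\subseteq Q_a\cup D^-$, such that the intersections of $Q_a$ with the components of $Y_a$ are exactly the classes of $Q_a$. For a step $j$ of round $r$, let $A_j$ consist of the vertices of $D^-$ that touch every member of some realization contained in the current set $U$. For all other steps, and whenever $c\notin V(G_r)$, let $A_j=\emptyset$.

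There are at most $n+Rn^2(pn^2+1)^{4pL}\le2^{L^2}$ tests. We fix an outcome in which none fails. The vertex tests then give
$$y(N[v])<L^2\qquad\text{for all } v\in U^*. \tag{4}$$

**Windows.** For distinct $u,v\in U^*$, let $\delta(u,v)$ be the minimum of $y(N[P])$ over the $u$–$v$ paths $P$ of $G[U^*]$, or $T$ if there is no such path. With $\delta(u,u)=0$, this is a pseudometric bounded by $T$.

Call a pair in $S^2$ *close* if it is joined by a path of length at most $d$ in $G[U^*]$. Fewer than $\gamma|S|^2$ pairs are not close, and at each step each of them contributes at most $1$ to the sum in Lemma 4.2. Sum that inequality over all steps, and use (4) for the pairs $(s,s)$. This gives
$$\sum_{(s,t)\text{ close}}\delta(s,t)\ \ge\ \Big(\frac Tw-\gamma T-L^2\Big)|S|^2\ \ge\ \frac{T|S|^2}{4w}. \tag{5}$$

If $d<L$, then (4) gives $\delta(s,t)\le L^3$ for close pairs, contradicting (5). From now on $d\ge L$.

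By Proposition 2.3 and (5), there is a function $\varphi=\delta(\cdot,A)$ with values in $[0,T]$ such that
$$\sum_{(s,t)\text{ close}}|\varphi(s)-\varphi(t)|\ge10\gamma T|S|^2.$$
Put $h=T/J$. By (4), $\varphi$ changes by at most $2L^2\le h/4$ along an edge.

For $i\in[J]$, the *window* $W_i$ is the set of $v\in U^*$ with $(i-1)h<\varphi(v)<ih$. A close pair *straddles* $W_i$ if one of its two values is at most $(i-1)h$ and the other is at least $ih$. A *crossing* of $W_i$ is a path of length at most $d$ in $G[W_i]$ whose ends have values differing by at least $h/2$. Every path of length at most $d$ in $G[U^*]$ that joins a straddling pair contains a crossing.

A close pair $(s,t)$ straddles at least $|\varphi(s)-\varphi(t)|/h-2$ windows. So there are at least $8\gamma J|S|^2$ incidences, and at least $7\gamma J$ windows are straddled by at least $\gamma|S|^2$ pairs. Discard the at most $\gamma J$ windows with more than $N/(\gamma J)$ vertices, and keep the more frequent parity of $i$. At least $3\gamma J$ windows remain, and they pairwise do not touch. Call them *good*.

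**Claim 5.3.2.** *Every good window has $K$ pairwise non-touching crossings.*

*Proof of the Claim.* Suppose $W_i$ does not. For $U\subseteq U^*$, let $E(U)$ be the set of ends of the crossings contained in $U$. Fewer than $K$ balls of radius $2d+1$ in $G[U\cap W_i]$ cover $E(U)$, because ends that are pairwise further apart have non-touching crossings.

Apply Lemma 5.2 to the set $E(U)$ with $W=U\cap W_i$, radius $2d+1$ and $b=2K$. The resulting $U'$ has $E(U')\subseteq E(U)$, and hence $|E(U')|\le|E(U)|/2$.

Starting from $U^*$, at most $\lambda+1$ repetitions leave no crossing. The final set has positive cost by (3). But in it no straddling pair is joined by a path of length at most $d$. So it belongs to $\mathcal P(S,d)$, a contradiction. ∎

Take $K$ such crossings in every good window, and shorten them to induced paths with the same ends. We obtain between $3\gamma JK$ and $JK$ pairwise non-touching paths $P$, each with $y(N[P])\ge h/2$. Thus $\sum_Py(N[P])\ge pT$.

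Vertices that touch fewer than $p$ of these paths contribute at most $(p-1)T$ to the sum. So the other vertices have total mass at least $T/(JK)$. Consequently some $p$ of the paths form a linkage $P_1,\dots,P_p$ such that
$$y(H)\ge\theta T,\qquad\text{where } H=N[P_1]\cap\dots\cap N[P_p].$$

**Switches.** Call every $\rho$-th vertex of $P_1$, starting with the first, a *center*. There are at most $2L$ centers, and every vertex of $H\cap V(G_r)$ is within distance $\rho$ of one of them in $G_r$. A center $c$ is *rich in round $r$* if $y^r(H\cap N^\rho_{G_r}[c])\ge L^2$.

**Claim 5.3.3.** *There are $M$ pairs $(c,r)$, with $c$ rich in round $r$, such that any two of them, $(c,r)$ and $(c',r')$ with $r\le r'$, satisfy $\mathrm{dist}_{G_r}(c,c')>6\rho$.*

*Proof of the Claim.* At least $\theta R/2$ rounds have $y^r(H)\ge\theta L^4/2$. In such a round, the centers that are not rich account for at most $2L^3\le\theta L^4/4$ of this mass. So the balls of radius $\rho$ around the rich centers cover mass at least $\theta L^4/4$.

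Take a maximal set of rich centers that are pairwise at distance more than $6\rho$ in $G_r$. If it has at least $M$ elements, we are done. Otherwise one of them, $c_r$, satisfies
$$y^r\big(N^{7\rho}_{G_r}[c_r]\big)\ge\theta L^4/(4M)\ge L^4/R.$$

Suppose this happens in all of these rounds. Say that $r<r'$ *conflict* if $\mathrm{dist}_{G_r}(c_r,c_{r'})\le6\rho$. In that case $c_{r'}$ is hot in round $r$. By Claim 5.3.1, each round conflicts with at most $\lambda+1$ earlier ones. Greedy coloring gives at least $\theta R/(2(\lambda+2))\ge M$ rounds with no conflict among them. ∎

**Claim 5.3.4.** *If $c$ is rich in round $r$, then the linkage has a switch contained in $N^{3\rho-1}_{G_r}[c]$.*

*Proof of the Claim.* The union $O$ of the linkage has at most $p(d+1)\le 2pL\rho$ vertices. So for some integer $\rho'$ with $2\rho\le\rho'<3\rho$, at most $2pL$ of them are at distance exactly $\rho'$ from $c$ in $G_r$. Let $D$ and $D^-$ be the corresponding balls.

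Let $Q_a$ consist of the vertices of $P_a$ in $D\setminus D^-$ and the ends of $P_a$ that lie in $D$. Each component of $P_a\cap D$ is a path with both ends in $Q_a$. Partitioning $Q_a$ according to these components gives a pattern.

The sets $P_a\cap D$ form a realization of this pattern, and they lie in $U$ at every step. Each vertex of $H\cap N^\rho_{G_r}[c]$ lies in $D^-$ and touches all of them. Since $c$ is rich, the corresponding test has $\sum_j y_j(A_j)\ge L^2$.

The test did not fail. So some sampled vertex $x\in D^-$ touches every member of some realization $Y_1,\dots,Y_p$. As $N[x]$ was deleted, $x$ does not touch $O$.

Let $Z$ be the component containing $x$ of the graph induced by
$$(O\cap D)\cup Y_1\cup\dots\cup Y_p\cup\{x\}.$$
Each class of $Q_a$ lies in one component of $P_a\cap D$ and in one component of $Y_a$. These two components are both inside $Z$ or both outside it. So $Z$, with the sets $Y_a\cap Z$, satisfies (S2). It satisfies (S1) because $x$ touches every $Y_a$.

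For (S3), let $u\in Z$ be adjacent to $v\in O\setminus Z$. Then $v\notin D$, and so $u\notin D^-$. Since $Z\setminus O\subseteq D^-$, we get $u\in O$. Hence $uv$ is an edge of one of the paths. ∎

Apply Claim 5.3.4 to the pairs of Claim 5.3.3. For $r\le r'$, the graph $G_{r'}$ is an induced subgraph of $G_r$. So the switches of $(c,r)$ and $(c',r')$ lie within distance $3\rho-1$ of $c$ and $c'$, respectively, in $G_r$, and they do not touch. We have found $M$ pairwise non-touching switches, contradicting Theorem 3.1. ∎

## 6 Proof of the Main Theorem

We first solve the recursion.

**Lemma 6.1.** *For all integers $0\le N\le n$ and $d\ge1$, we have $g(N,d)\le3T(Nd)^\alpha$.*

*Proof.* Use induction on $Nd$. If $N=0$ there is nothing to prove, and if $d>n$ then $g(N,d)=g(N,n)$. So assume $N\ge 1$ and $d\le n$. If $d<L$, Theorem 5.3 applies directly. Otherwise $4d+2\le6d$ and $52\rho\le104d/L$. By the choice of $J$ and $L$,
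$$g(N,d)\le T+3T(Nd)^\alpha\Big(\Lambda_1\big(\tfrac6{\gamma J}\big)^\alpha+\Lambda_2\big(\tfrac{104}L\big)^\alpha\Big)\le T+2T(Nd)^\alpha\le 3T(Nd)^\alpha. \qquad ∎$$

*Proof of Theorem 1.2.* Let $G\in\mathcal L_k$ have $N\le n$ vertices. Let $\mathcal P$ consist of the sets $U$ such that every component of $G[U]$ has at most $N/2$ vertices.

Apply Lemma 5.2 with $S=U=W=V(G)$, $r=n$ and $b=2$. The resulting set lies in $\mathcal P$ and so has cost zero. By Lemma 6.1,
$$\mathrm{cost}_{\mathcal P}(V(G))\le 4\gamma^{-1}g(n,2n)\le12\gamma^{-1}T(2n^2)^\alpha=2^{O(\lambda^{1-\epsilon})}.$$

Every graph $F$ and vertex $v$ satisfy $\mathrm{nd}(F)\le\max\{\mathrm{nd}(F-v),1+\mathrm{nd}(F-N[v])\}$, as one sees by considering the component of $v$. Following the definition of cost, we get
$$\mathrm{nd}(G)\le\mathrm{cost}_{\mathcal P}(V(G))+\max_{U\in\mathcal P}\mathrm{nd}(G[U]).$$
The last term is the neighbor-depth of a graph in $\mathcal L_k$ on at most $N/2$ vertices. Iterating at most $\lambda+1$ times gives $\mathrm{nd}(G)\le2^{O(\lambda^{1-\epsilon})}$. ∎

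## 7 Classes Containing All Loom Grids

The NP-hardness in the next lemma is due to Bonnet and Chang [2]. We include a short variant of their reduction.

**Lemma 7.1.** *On induced subgraphs of loom grids, Independent Set is NP-hard and, under ETH, has no $2^{o(\sqrt n)}$-time algorithm. Moreover, $\mathrm{nd}(B_k)\ge k$.*

*Proof.* Let $F$ have $\nu$ vertices and $\mu\ge1$ edges. From a large loom grid take one row for each vertex of $F$, and columns $1,\dots,2\mu-1$. If $ab$ is the $j$-th edge of $F$, delete $(a,2j-1,1)$ and $(b,2j-1,0)$.

An independent set has at most $\mu$ vertices in a row, with equality only if it uses every odd column. So the rows attaining equality are independent in $F$.

Conversely, let $I$ be independent in $F$. In column $2j-1$, let the rows of $I$ use side $1$ if $b\in I$, and side $0$ otherwise. Let the other rows use side $0$ of every even column. This is an independent set.

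Thus the independence number of our graph exceeds that of $F$ by exactly $\nu(\mu-1)$. The graph has $O(\nu\mu)$ vertices, and ETH excludes time $2^{o(\nu+\mu)}$ for $F$ [13].

For the last assertion, let $I$ be independent in $B_k$ with $|I|<k$. In $B_k-N[I]$, each row avoiding $I$ keeps a vertex in every column. A column avoiding $I$ joins all these rows, so what remains of them lies in one component $C(I)$. If $|I|<k-1$ and $v\in C(I)$, then $C(I\cup\{v\})$ is a component of $C(I)-N[v]$. Downward induction gives $\mathrm{nd}(C(I))\ge k-|I|$. ∎

*Proof of Theorem 1.1.* The class $\mathcal H$ is closed under squiggly minors. If $B_k\notin\mathcal H$, then $\mathcal H\subseteq\mathcal L_k$, and we apply Theorem 1.2 and Proposition 2.1. Otherwise we apply Lemma 7.1. ∎

*Proof of Corollary 1.3.* The graph recording which of the given sets touch is a squiggly minor of the input graph. So it is an $N$-vertex graph in $\mathcal L_k$, and we solve MWIS on it. ∎

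*Proof of Corollary 1.4.* By Theorem 1.1, it suffices to show that a graph having $H$ as a squiggly minor also has $H$ as an induced minor. Let $(X_v)$ be the sets representing $H$. The sets of the original vertices pairwise do not touch.

Suppose the edge $uv$ was subdivided by $z_1,\dots,z_\ell$. Take a shortest $X_u$–$X_v$ path with interior in $X_{z_1}\cup\dots\cup X_{z_\ell}$. Its interior is an induced path outside $X_u\cup X_v$, of which only the first vertex touches $X_u$ and only the last touches $X_v$. It has at least $\ell$ vertices, because only consecutive sets in the sequence touch.

The interiors chosen for different edges do not touch each other or the sets of other original vertices. Contract the set of each original vertex to a point, and each interior to the required number of vertices. The result is $H$. ∎

## 8 Conclusion

Among classes closed under induced minors and true twins, loom grids separate sub-polynomial neighbor-depth from neighbor-depth $\Omega(\sqrt n)$. They also separate running time $2^{n^{o(1)}}$ for MWIS from NP-hardness. We have not tried to optimize $\epsilon$, and the algorithm is not quasi-polynomial.

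For an induced-minor-closed class that is not twin-closed, Theorem 1.2 gives a sufficient condition for running time $2^{n^{o(1)}}$, but we do not obtain a dichotomy. By [7], a classification of such classes would need more than one family of obstructions. Our results also do not settle the question of Bonnet and Chang about graphs that exclude a planar induced minor and a biclique subgraph.
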